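\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*),font=\normalfont}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}

\title{Superrigidity of unit groups of Leavitt algebras and their tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all homomorphisms between unit groups of purely infinite simple Leavitt path algebras of finite graphs, over arbitrary fields. On the commutator subgroup, each is assembled from a ring homomorphism and a ring anti-homomorphism. More generally, this holds for homomorphisms from the unit group of any purely infinite simple ring $R$ to that of any algebra $S$ with $\tau(S)<2\tau(R)$, where $\tau$ counts commuting algebraically independent elements. If $\tau(S)<\tau(R)$, the image is abelian. Both bounds are sharp. In particular, the unit group of a tensor product of $k$ Leavitt algebras embeds in that of a tensor product of $m$ Leavitt algebras over the same field exactly when $k\le m$. We also show that every algebra whose unit group contains the Brin--Thompson group $kV$ contains a polynomial ring in $k$ variables. The proof turns commuting subgroups that act on a common part of a representation into algebraically independent elements.
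\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $K$ be a field and $n\ge2$. The Leavitt algebra $L_K(1,n)$ has generators $e_1,\ldots,e_n,e_1^*,\ldots,e_n^*$ and relations
$$
e_i^*e_j=\delta_{ij}1\quad\text{and}\quad\sum_{i=1}^ne_ie_i^*=1.
$$
It is the Leavitt path algebra of the graph with one vertex and $n$ loops. We use \cite{AAS} as a reference for Leavitt path algebras.

Abrams, \'Anh and Pardo showed in \cite[Th.~4.14]{AAP} that $L_K(1,n)\cong M_d(L_K(1,n))$ when $\gcd(d,n-1)=1$, and H.~V.~Khanh and N.~M.~Thanh \cite{KTdeg} obtained such isomorphisms with uniform degree bounds. Pardo \cite{Pardo} applied the theorem of \cite{AAP} to groups of units and completed the classification of the Higman--Thompson groups. The full unit groups are studied in \cite{KTunits,Khanh}, in part with the aim of distinguishing algebras that have the same $K$-theory. A ring homomorphism always yields a homomorphism of unit groups. This paper concerns the converse, with no assumption on the kernel or the image.

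All rings have an identity, but ring homomorphisms need not preserve it. A nonzero ring $R$ is \emph{purely infinite simple} if it is not a division ring and, for each nonzero $a\in R$, there are $x,y\in R$ with $xay=1$ \cite[Th.~1.6]{AGP}. Its center $Z(R)$ is a field. We write
$$
E(R)=[R^\times,R^\times].
$$
For a nonzero $K$-algebra $S$, let $\tau_K(S)$ be the supremum of the integers $k$ for which $S$ contains $k$ commuting elements that are algebraically independent over $K$. For a simple ring $R$, put $\tau(R)=\tau_{Z(R)}(R)$.

An \emph{orthogonal pair} from $R$ to $S$ consists of a ring homomorphism $\alpha:R\to S$ and a ring anti-homomorphism $\beta:R\to S$ with $\alpha(R)\beta(R)=\beta(R)\alpha(R)=0$. Either map may be zero. The pair defines a group homomorphism
$$
\Psi_{\alpha,\beta}:R^\times\longrightarrow S^\times,\qquad
\Psi_{\alpha,\beta}(g)=1+\alpha(g-1)+\beta(g^{-1}-1).
$$
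We call these homomorphisms and their restrictions \emph{standard}. Our main result gives a range in which there are no others on $E(R)$, even modulo scalars.

\begin{theorem}\label{thm:main}
Let $R$ be a purely infinite simple ring, $S$ a nonzero algebra over a field $K$, and $C$ a subgroup of $K^\times$. Let $\Phi:E(R)\to S^\times/C$ be a group homomorphism.
\begin{enumerate}[leftmargin=*,nosep]
\item If $\tau_K(S)<\tau(R)$, then $\Phi$ is trivial.
\item If $\tau_K(S)<2\tau(R)$, there is a unique orthogonal pair $(\alpha,\beta)$ from $R$ to $S$ such that $\Phi(g)=\Psi_{\alpha,\beta}(g)C$ for all $g\in E(R)$.
\end{enumerate}
\end{theorem}

No relation between $K$ and $Z(R)$ is assumed. Homomorphisms defined on all of $R^\times$ differ from standard ones by a commuting factor with abelian image; see Remark~\ref{rem:full}. We always have $\tau(R)\ge1$, and a Leavitt path algebra of a finite graph has $\tau_K\le1$. This gives the first consequence.

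\begin{corollary}\label{cor:lpa}
Let $R$ be a purely infinite simple ring, and let $S$ be a matrix ring over the Leavitt path algebra of a finite graph, over any field. Every homomorphism $E(R)\to S^\times$ is standard.
\end{corollary}

Tensor products show that neither inequality in the theorem can be weakened.

\begin{corollary}\label{cor:tensor}
Let $R$ and $S$ be tensor products over $K$ of $k\ge1$ and $m\ge1$ Leavitt algebras, respectively.
\begin{enumerate}[leftmargin=*,nosep]
\item If $m<k$, every homomorphism $E(R)\to S^\times$ is trivial. If $m\ge k$, then $R^\times$ embeds in $S^\times$.
\item Every homomorphism $E(R)\to S^\times$ is standard if and only if $m<2k$.
\end{enumerate}
\end{corollary}

For bijections we obtain a linear counterpart of the classification in \cite{Pardo}.

\begin{corollary}\label{cor:iso}
Let $R,S$ be purely infinite simple rings with $\tau(R),\tau(S)<\infty$, and let $C\le Z(R)^\times$ and $C'\le Z(S)^\times$. Every isomorphism $E(R)C/C\to E(S)C'/C'$ is induced by $g\mapsto\alpha(g)$ for a ring isomorphism $\alpha$, or by $g\mapsto\beta(g^{-1})$ for a ring anti-isomorphism $\beta$. In particular,
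$$
\GL_d(L_K(1,n))\cong\GL_{d'}(L_{K'}(1,n'))
$$
if and only if $K\cong K'$, $n=n'$ and $\gcd(d,n-1)=\gcd(d',n-1)$. The same criterion applies to the commutator subgroups and to the quotients by scalars.
\end{corollary}

The Brin--Thompson group $kV$ lies in the unit group of $L_K(1,2)^{\otimes k}$ \cite{DM}. Its linear representations obey a similar lower bound.

\begin{theorem}\label{thm:brin}
If $S$ is a $K$-algebra and there is a nontrivial homomorphism $kV\to S^\times$, then $\tau_K(S)\ge k$. In particular, $kV$ embeds in the unit group of a tensor product of $m\ge1$ Leavitt algebras if and only if $k\le m$.
\end{theorem}

The model for Theorem~\ref{thm:main} is the work of Borel and Tits \cite{BT} on abstract homomorphisms. Rapinchuk \cite{Rapinchuk} treated finite-dimensional representations of elementary groups over noncommutative rings. The groups considered here have no nontrivial finite-dimensional representations. Isomorphisms of general linear groups over associative rings were described by Golubchik and Mikhalev \cite{GM}, Zelmanov \cite{Zelmanov} and Golubchik \cite{Golubchik}, and there are analogous results for $C^*$-algebras \cite{GS}. Corollary~\ref{cor:iso} is a statement of this classical kind. What Theorem~\ref{thm:main} adds is the description of homomorphisms that are not surjective. Matte Bon \cite{MatteBon} proved by dynamical methods that $kV$ does not embed in $mV$ for $k>m$. Theorem~\ref{thm:brin} contains this result and extends it from permutations to linear representations.

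We do not decide the algebraic Kirchberg--Phillips problem. Corollary~\ref{cor:iso} shows only that nothing is lost when it is posed for unit groups.

Section~\ref{sec:corners} provides generators of $E(R)$ and an element whose powers move a corner off itself. Section~\ref{sec:transcendence} uses this element to produce algebraically independent families, and bounds $\tau_K$ by global dimension. In Section~\ref{sec:degree} we attach a degree to $\Phi$ and recover $\alpha$ and $\beta$ when the degree is at most one. Section~\ref{sec:proof} proves the inequality $\deg(\Phi)\,\tau(R)\le\tau_K(S)$ and deduces the results above.

\section{Corners and elementary generators}\label{sec:corners}

Let $R$ be a purely infinite simple ring. For idempotents $e,f$, write $e\le f$ if $e\in fRf$, and $e\perp f$ if $ef=fe=0$. The first two lemmas are well known. We include proofs because the explicit generators are needed later.

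\begin{lemma}\label{lem:corners}
Let $e,f$ be nonzero idempotents of $R$.
\begin{enumerate}[leftmargin=*,nosep]
\item There are $x\in eRf$ and $y\in fRe$ with $xy=e$. If $e\perp f$, then $w=(1-x)(1+y)(1-x)$ satisfies $wew^{-1}\le f$.
\item The ring $eRe$ is purely infinite simple. For each $d\ge1$, the idempotent $e$ is a sum of $d$ nonzero orthogonal idempotents, and $M_d(R)\cong pRp$ as $Z(R)$-algebras for some $p\le e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $1=x_0fy_0$ and take $x=ex_0f$, $y=fy_0e$. If $e\perp f$, then $x^2=y^2=0$. Direct multiplication gives $we=y$ and $ew^{-1}=x$, so $wew^{-1}=yx\le f$.

(b) Choose a nonzero nonunit $a$ and write $xay=1$. The idempotents $ayx$ and $yxa$ are nonzero and are not both $1$. Thus $R$ has two nonzero orthogonal idempotents. By (a), there are $x'\in Re$ and $y'\in eR$ with $x'y'=1$, and $r\mapsto y'rx'$ embeds $R$ in $eRe$. Hence $eRe$ is not a division ring and $e$ splits into two nonzero orthogonal idempotents. If $b\in eRe$ and $x''by''=1$, then $(ex''e)b(ey''e)=e$. So $eRe$ is purely infinite simple.

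Repeated splitting gives $e=p_1+\cdots+p_d$. Choose $x_i\in Rp_i$ and $y_i\in p_iR$ with $x_iy_i=1$. Then $(r_{ij})\mapsto\sum y_ir_{ij}x_j$ maps $M_d(R)$ isomorphically onto $pRp$, where $p=\sum y_ix_i$.
\end{proof}

For a nonzero idempotent $e$, embed $(eRe)^\times$ in $R^\times$ by $g\mapsto g+1-e$, and let $G(e)$ be the image of $E(eRe)$. Then $G(1)=E(R)$ and $gG(e)g^{-1}=G(geg^{-1})$ for $g\in R^\times$. If $e\le f$, then $G(e)\le G(f)$. If $e\perp f$, the groups $G(e)$ and $G(f)$ commute.

A \emph{frame} is a decomposition $1=p_1+\cdots+p_d$ into nonzero orthogonal idempotents. Given a frame, put $R_{ij}=p_iRp_j$. By Lemma~\ref{lem:corners}(a), for all $i,j,k$,
\begin{equation}\label{eq:factor}
\text{each }r\in R_{ik}\text{ has the form }r=ab\text{ with }a\in R_{ij}\text{ and }b\in R_{jk}.
\end{equation}
The elimination in the next proof follows the method of Menal and Moncasi \cite{MM}, which is applied to purely infinite simple rings in \cite[Sec.~2]{AGP}.

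\begin{lemma}\label{lem:generators}
For any frame with $d\ge3$, the group $E(R)$ is generated by the elements $1+r$ with $r\in R_{ij}$ and $i\ne j$. It is perfect.
\end{lemma}

\begin{proof}
Let $H$ be the group generated by these elements. For distinct $i,j,k$ and $a\in R_{ij}$, $b\in R_{jk}$, we have $[1+a,1+b]=1+ab$. By \eqref{eq:factor}, $H$ is perfect, so $H\le E(R)$.

Fix $i$, and put $f=p_i$, $e=1-f$ and $D_i=e+(fRf)^\times$. The group $D_i$ normalizes $H$, and $H$ contains $1+eRf$ and $1+fRe$. We show that every $g\in R^\times$ lies in $HD_iH=HD_i$.

If $fgf=0$, then $egf\ne0$, and there is $z\in fRe$ with $zgf\ne0$. Replacing $g$ by $(1+z)g$, we may assume $fgf\ne0$. Choose $x\in eRf$ and $y\in fRe$ with $xgy=e$, and put
$$
h=(1-xgf)(1+y)\quad\text{and}\quad h'=1+(e-egy)x.
$$
Then $h,h'\in H$ and $he=y$. For $g_1=h'gh$ we get $eg_1e=egy+(e-egy)xgy=e$. Therefore $(1-fg_1e)g_1(1-eg_1f)\in D_i$.

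It follows that $H$ is normal in $R^\times$. The commuting subgroups $D_1$ and $D_2$ both map onto $R^\times/H$, so this quotient is abelian and $E(R)\le H$.
\end{proof}

In particular, every $G(e)$ is perfect. If $e\perp f$ are nonzero, then
\begin{equation}\label{eq:transvection}
1+eRf\subseteq G(e+f).
\end{equation}
To see this, split $f$ in two and apply the lemma to $(e+f)R(e+f)$.

\begin{lemma}\label{lem:displace}
For each nonzero idempotent $e$, the normal closure of $G(e)$ in $E(R)$ is $E(R)$. There are $t\in E(R)$ and a nonzero idempotent $p$ such that $G(p)$ commutes with $t^iG(p)t^{-i}$ for all $i\ge1$.
\end{lemma}

\begin{proof}
Choose a frame $1=p_1+p_2+p_3$ with $p_1\le e$. Let $\{i,j,k\}=\{1,2,3\}$ and $l\in\{1,2,3\}$. By Lemma~\ref{lem:corners}(a) and \eqref{eq:transvection}, an element of $E(R)$ conjugates $p_i+p_j$ to an idempotent below $p_k$. If $l\ne k$, a second element conjugates $p_k$ below $p_l$. Thus $p_i+p_j$ can be conjugated below $p_l$ for every $l$.

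Taking $l=1$, we see that every generator in Lemma~\ref{lem:generators} has an $E(R)$-conjugate in $G(p_1)\le G(e)$. Taking $(i,j,l)=(1,2,2)$, we obtain $t$ with $t(p_1+p_2)t^{-1}\le p_2$. Then $t^ip_1t^{-i}\le p_2$ for all $i\ge1$, and we put $p=p_1$.
\end{proof}

\section{Commuting subgroups and transcendence degree}\label{sec:transcendence}

Call an element $t$ of a group $G$ a \emph{detector} if, for every algebra $B$ over any field, every homomorphism $G\to B^\times$ that sends $t$ to an algebraic element is trivial. Subgroups that commute with their conjugates are a familiar tool for transformation groups; see \cite{BIP}. Here they supply detectors.

\begin{lemma}\label{lem:detector}
Let $G$ be a group and $t\in G$.
\begin{enumerate}[leftmargin=*,nosep]
\item Suppose that a perfect subgroup $H$ normally generates $G$ and commutes with $t^iHt^{-i}$ for all $i\ge1$. Then $t$ is a detector.
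\item Let $\Gamma$ be a perfect group with a central subgroup $Z$ such that $\Gamma/Z$ is a quotient of $G$. If $G$ has a detector, then so does $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b\in B^\times$ is algebraic, then conjugation by $b$ is an algebraic linear operator on $B$. Indeed, it is the product of two commuting algebraic operators, left multiplication by $b$ and right multiplication by $b^{-1}$.

(a) Let $\rho:G\to B^\times$ send $t$ to an algebraic element, and let $T$ be conjugation by $\rho(t)$. As $T$ is invertible and algebraic, $\mathrm{id}=\sum_{i\ge1}c_iT^i$ for finitely many scalars $c_i$. For $h\in H$, the element
$$
\rho(h)=\sum_{i\ge1}c_i\rho(t^iht^{-i})
$$
commutes with $\rho(H)$. So $\rho(H)$ is abelian and perfect. It is therefore trivial, and so is $\rho$.

(b) Let $t$ be a detector of $G$, and let $\tilde t\in\Gamma$ lift its image in $\Gamma/Z$. Suppose $\rho:\Gamma\to B^\times$ sends $\tilde t$ to an algebraic element. We may assume that $\rho(\Gamma)$ spans $B$. Conjugation then defines a linear action of $\Gamma/Z$, hence of $G$, on $B$. The element $t$ acts by an algebraic operator, so the action is trivial. Thus $\rho(\Gamma)$ is abelian and perfect.
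\end{proof}

By Lemmas~\ref{lem:displace} and \ref{lem:detector}(a), $E(R)$ has a detector for every purely infinite simple ring $R$. Applying the definition to the inclusion $E(R)\to R^\times$, we find that
\begin{equation}\label{eq:positive}
\tau(R)\ge1.
\end{equation}

Detectors are defined over all fields. We can therefore treat the detectors of several commuting groups one at a time, regarding the others as scalars.

\begin{proposition}\label{prop:independent}
Let $S$ be a $K$-algebra, and let $G_1,\ldots,G_k$ be pairwise commuting subgroups of $S^\times$ with detectors $t_1,\ldots,t_k$. If
$$
(g_1-1)\cdots(g_k-1)\ne0
$$
for some $g_i\in G_i$, then $t_1,\ldots,t_k$ are algebraically independent over $K$. In particular, $k\le\tau_K(S)$.
\end{proposition}

\begin{proof}
We prove the following by induction on $k$. If $z\in S$ commutes with $G_1,\ldots,G_k$, and $f(t_1,\ldots,t_k)z=0$ for a nonzero polynomial $f$, then $(g_1-1)\cdots(g_k-1)z=0$ for all $g_i\in G_i$. The proposition is the case $z=1$. For $k=0$, the polynomial is a nonzero constant and $z=0$.

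Let $k\ge1$. Put $P=K[T_1,\ldots,T_{k-1}]$, and let $F$ be its field of fractions. Let $A\subseteq S$ be the $K$-algebra generated by $G_k$ and $t_1,\ldots,t_{k-1}$. The latter elements are central in $A$, so $A$ is a $P$-algebra. Since $z$ commutes with $A$, the set $J=\{a\in A:az=0\}$ is a two-sided ideal.

In the $F$-algebra $F\otimes_P(A/J)$, the image of $t_k$ is a root of $f$, viewed as a nonzero element of $F[T_k]$. Hence $G_k$ has trivial image in this algebra. For $g_k\in G_k$, there is therefore a nonzero $h\in P$ with
$$
h(t_1,\ldots,t_{k-1})(g_k-1)z=0.
$$
The element $(g_k-1)z$ commutes with $G_1,\ldots,G_{k-1}$, and the induction hypothesis applies to it.
\end{proof}

To bound $\tau_K$ from above we extend scalars to a rational function field. This device is due to Resco \cite{Resco}, who used it for subfields of division algebras. The first part of the proof recalls why Leavitt path algebras are quasi-free in the sense of \cite{CQ}.

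\begin{proposition}\label{prop:koszul}
Let $S$ be a matrix ring over a tensor product of $m$ Leavitt path $K$-algebras of finite nonempty graphs. Then $\tau_K(S)\le m$.
\end{proposition}

\begin{proof}
Let $L$ be one of the factors. It is generated by the vertices, which are orthogonal idempotents with sum $1$, the edges $e\in s(e)Lr(e)$, and the ghost edges $e^*\in r(e)Ls(e)$. The Cuntz--Krieger relations say that, for each vertex $v$ that is not a sink, the row
$$
(e)_{s(e)=v}:\bigoplus_{s(e)=v}r(e)L\longrightarrow vL
$$
is an isomorphism whose inverse is the column $(e^*)_{s(e)=v}$.

Let $\widetilde L\to L$ be a surjection of $K$-algebras with square-zero kernel. Lift the vertices to orthogonal idempotents with sum $1$, and lift the edges to the corresponding components of $\widetilde L$. The lifted rows are maps of finitely generated projective modules that are invertible modulo a nilpotent ideal. They are therefore invertible, and their inverses lift the ghost edges. So the surjection splits. Thus the second Hochschild cohomology of $L$ vanishes for all coefficients, and $L$ has a projective bimodule resolution of length at most one. Tensoring these resolutions shows that $S\otimes_KF$ has global dimension at most $m$ for every field extension $F/K$.

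Now let $P=K[s_1,\ldots,s_k]\subseteq S$ be a polynomial algebra, with field of fractions $F$. Put $B=S\otimes_KF$ and $y_i=s_i\otimes1-1\otimes s_i$. The Koszul complex for right multiplication by $y_1,\ldots,y_k$ is a complex of free left $B$-modules of length $k$. Its homology is $\Tor^P_*(S,F)$. Since $F$ is flat over $P$, it is a resolution of $M=S\otimes_PF$. Consequently
$$
\Ext_B^k(M,B)\cong B\Big/\sum_{i=1}^ky_iB\cong F\otimes_PS.
$$
This group is nonzero because $P\to S$ is injective. Hence $k\le m$.
\end{proof}

\section{Homomorphisms of degree at most one}\label{sec:degree}

Let $R$, $S$, $C$ and $\Phi$ be as in Theorem~\ref{thm:main}, with no restriction on $\tau_K(S)$. For a nonzero idempotent $e\in R$, let $\Gamma(e)$ be the commutator subgroup of the preimage of $\Phi(G(e))$ in $S^\times$. When $C=1$, this is just $\Phi(G(e))$.

Since $G(e)$ is perfect, the preimage equals $\Gamma(e)C$. Hence $\Gamma(e)$ is perfect and maps onto $\Phi(G(e))$ with central kernel. It has a detector by Lemma~\ref{lem:detector}(b). If $e\le f$, then $\Gamma(e)\le\Gamma(f)$. If $e\perp f$ and $h\in\Gamma(f)$, then $g\mapsto[g,h]$ is a homomorphism $\Gamma(e)\to C$. It is trivial, so $\Gamma(e)$ and $\Gamma(f)$ commute.

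Define $\deg(\Phi)$ to be the supremum of the integers $r\ge0$ for which
$$
(g_1-1)\cdots(g_r-1)\ne0
$$
for some pairwise orthogonal nonzero idempotents $p_1,\ldots,p_r$ and some $g_i\in\Gamma(p_i)$. The definition imitates the degree of a functor in the sense of Eilenberg and Mac Lane \cite{EM}. The degree is zero exactly when $\Phi$ is trivial. By Proposition~\ref{prop:independent},
\begin{equation}\label{eq:finite}
\deg(\Phi)\le\tau_K(S).
\end{equation}

In degree one, the images of the elementary generators satisfy Lie relations. We separate these into a multiplicative and an anti-multiplicative part, as is done for isomorphisms in \cite{GM,Zelmanov}.

\begin{proposition}\label{prop:linear}
If $\deg(\Phi)\le1$, there is a unique orthogonal pair $(\alpha,\beta)$ with $\Phi(g)=\Psi_{\alpha,\beta}(g)C$ for all $g\in E(R)$. Moreover, $\Psi_{\alpha,\beta}(E(R))=\Gamma(1)$, and $\alpha(R)$ and $\beta(R)$ lie in the subring generated by $\Gamma(1)$.
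\end{proposition}

\begin{proof}
We first remove the scalars. Let $e\ne0,1$. If $\Phi$ is trivial, then $\Gamma(e)=1$. Otherwise Lemma~\ref{lem:displace} gives $h\ne1$ in $\Gamma(1-e)$. A scalar $c\in\Gamma(e)\cap C$ satisfies $(c-1)(h-1)=0$, so $c=1$. In both cases $\Phi|_{G(e)}$ has a unique lift $\Phi_e:G(e)\to\Gamma(e)$. These lifts are compatible with the inclusions $G(e)\le G(f)$ for $e\le f\ne1$.

Fix a frame $1=p_1+\cdots+p_5$. For $i\ne j$ and $r\in R_{ij}$, use \eqref{eq:transvection} to define
$$
u(r)=\Phi_{p_i+p_j}(1+r)-1.
$$
Any group relation among elements $1+r$ that involves at most four indices also holds among the elements $1+u(r)$. Until the diagonal components are treated below, all components $R_{ij}$ have $i\ne j$.

We claim that
\begin{equation}\label{eq:zero}
u(r)u(s)=0\qquad\text{for }r\in R_{ij},\ s\in R_{kl},\ k\ne j,\ l\ne i.
\end{equation}
If the four indices are distinct, this is the assumption on the degree. Otherwise choose an index $m\notin\{i,j,k,l\}$ and write $s=ab$ with $a\in R_{km}$ and $b\in R_{ml}$. The elements $1+u(a)$ and $1+u(b)$ lie in the centralizer $Y$ of $u(r)$ in $S^\times$, and their commutator is $1+u(s)$. The set $Y_0=\{g\in Y:u(r)g=u(r)\}$ is a normal subgroup of $Y$. So it suffices to show that one of the two elements lies in $Y_0$. If $k\ne i$, this holds for $1+u(a)$ by the case of distinct indices. If $l\ne j$, it holds for $1+u(b)$ for the same reason. If $(k,l)=(i,j)$, then $a\in R_{im}$, and $u(r)u(a)=0$ by the case just settled. This proves \eqref{eq:zero}.

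It follows that $u$ is additive on each $R_{ij}$. For distinct $i,j,k$ and $a\in R_{ij}$, $b\in R_{jk}$, we have $(1+a)(1+b)=(1+ab)(1+b)(1+a)$. By \eqref{eq:zero}, the corresponding relation in $S$ reduces to
\begin{equation}\label{eq:lie}
u(ab)=u(a)u(b)-u(b)u(a).
\end{equation}
For $r=ab$ factored in this way, put
$$
\alpha(r)=u(a)u(b)\quad\text{and}\quad\beta(r)=u(b)u(a),\qquad\text{so that}\quad u(r)=\alpha(r)-\beta(r).
$$
Replacing $S$ by its opposite and $u$ by $-u$ preserves \eqref{eq:zero} and \eqref{eq:lie} and interchanges $\alpha$ and $\beta$. We use this symmetry to transfer statements from $\alpha$ to $\beta$.

To see that $\alpha$ is well defined, let $i,j,l,k$ be distinct, and take $a\in R_{ij}$, $c\in R_{jl}$ and $z\in R_{lk}$. Since $u(a)u(z)=0$, relation \eqref{eq:lie} gives
$$
u(a)u(cz)=u(a)u(c)u(z)=u(ac)u(z).
$$
Suppose $r\in R_{ik}$ has factorizations through $j$ and through $j'$. Choose $l\notin\{i,k,j,j'\}$, and choose $y\in R_{kl}$ and $z\in R_{lk}$ with $yz=p_k$. For either factorization $r=ab$,
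$$
u(a)u(b)=u(a)u((by)z)=u(ry)u(z).
$$
Thus $\alpha(r)$ depends only on $r$ and is additive in $r$. The same holds for $\beta$.

Next let $r\in R_{ij}$ and $s\in R_{kl}$. Factor $r$ through an index outside $\{i,j,k,l\}$. By \eqref{eq:zero},
$$
\alpha(r)u(s)=0\quad\text{if }k\ne j,\qquad\text{and}\qquad u(s)\alpha(r)=0\quad\text{if }l\ne i.
$$
Now factor $s$ through an index outside $\{i,j,k,l\}$ and apply these identities to its factors. Together with the symmetry, this yields
\begin{equation}\label{eq:products}
\begin{gathered}
\alpha(r)\beta(s)=\beta(s)\alpha(r)=0\quad\text{for all indices},\\
\alpha(r)\alpha(s)=\beta(s)\beta(r)=0\quad\text{if }k\ne j.
\end{gathered}
\end{equation}
For $a\in R_{ij}$ and $b\in R_{jk}$ with $i,j,k$ distinct, we conclude that
\begin{equation}\label{eq:mult}
\alpha(ab)=(\alpha(a)-\beta(a))(\alpha(b)-\beta(b))=\alpha(a)\alpha(b).
\end{equation}

We now extend $\alpha$ to the diagonal. For $r\in R_{ii}$, write $r=ab$ with $a\in R_{ij}$, $b\in R_{ji}$ and $j\ne i$, and put $\alpha(r)=\alpha(a)\alpha(b)$. If $l\ne i,j$ and $p_i=yz$ with $y\in R_{il}$, $z\in R_{li}$, then \eqref{eq:mult} gives
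$$
\alpha(a)\alpha(b)=\alpha(a)\alpha(by)\alpha(z)=\alpha(ry)\alpha(z).
$$
So the definition is independent of the factorization and additive. Extend $\alpha$ additively to $R$, and define $\beta$ symmetrically. Identities \eqref{eq:products} then hold for all components, including the diagonal ones.

It remains to check $\alpha(r)\alpha(s)=\alpha(rs)$ for $r\in R_{ij}$ and $s\in R_{jk}$ with arbitrary indices. Suppose first that $k\notin\{i,j\}$. For $i\ne j$ this is \eqref{eq:mult}. For $i=j$, factor $r$ through an index different from $i,k$ and apply \eqref{eq:mult} twice. In general, choose $l\notin\{i,j,k\}$ and write $p_k=yz$ with $y\in R_{kl}$, $z\in R_{lk}$. Then
$$
\alpha(r)\alpha(s)=\alpha(r)\alpha(sy)\alpha(z)=\alpha(rsy)\alpha(z)=\alpha(rs).
$$
Hence $(\alpha,\beta)$ is an orthogonal pair, with values in the subring generated by $\Gamma(1)$.

For off-diagonal $r$, we have $\Psi_{\alpha,\beta}(1+r)=1+\alpha(r)-\beta(r)=1+u(r)$. By Lemma~\ref{lem:generators}, $\Psi_{\alpha,\beta}$ induces $\Phi$. The perfect group $\Psi_{\alpha,\beta}(E(R))$ is the commutator subgroup of $\Psi_{\alpha,\beta}(E(R))C$, so it equals $\Gamma(1)$.

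Finally, suppose that $(\alpha',\beta')$ also induces $\Phi$. As $G(e)$ is perfect, $\Psi_{\alpha',\beta'}$ maps it into $\Gamma(e)$ and so agrees with $\Phi_e$ for $e\ne0,1$. Thus $u=\alpha'-\beta'$ on the off-diagonal components. For $a,b$ as in \eqref{eq:lie}, we get $u(a)u(b)=\alpha'(ab)+\beta'(ba)=\alpha'(ab)$. Hence $\alpha'=\alpha$ and $\beta'=\beta$ on these components, which generate $R$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\paragraph{Purely infinite simple rings.}
We improve \eqref{eq:finite} by the factor $\tau(R)$. On a product of augmentation ideals of maximal length, each corner acts with degree one. Proposition~\ref{prop:linear} then supplies commuting actions of the corner rings.

\begin{proposition}\label{prop:inequality}
If $\tau_K(S)<\infty$ and $\Phi:E(R)\to S^\times/C$ is nontrivial, then
$$
\deg(\Phi)\,\tau(R)\le\tau_K(S).
$$
\end{proposition}

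\begin{proof}
By \eqref{eq:finite}, $r=\deg(\Phi)$ is a positive integer. Choose $p_1,\ldots,p_r$ as in the definition of the degree, and put $R_i=p_iRp_i$. Let $I_i$ be the $K$-span of the elements $g-1$ with $g\in\Gamma(p_i)$. It is closed under multiplication, and $g\mapsto g-1$ induces a homomorphism from the perfect group $\Gamma(p_i)$ to the additive group $I_i/I_i^2$. Hence $I_i^2=I_i$. The space $N=I_1\cdots I_r$ therefore satisfies $N^2=N\ne0$.

Let $A$ be the $K$-algebra generated by the groups $\Gamma(p_i)$, and let $\lambda:A\to\End_K(N)$ be given by left multiplication. It induces homomorphisms
$$
\Phi_i:E(R_i)\longrightarrow\End_K(N)^\times/C.
$$
The group attached to $\Phi_i$ and a nonzero idempotent $e\le p_i$ is $\lambda(\Gamma(e))$. If $e,f\le p_i$ are orthogonal and $g\in\Gamma(e)$, $h\in\Gamma(f)$, then $(g-1)(h-1)\prod_{j\ne i}I_j=0$ by the maximality of $r$. Thus $\deg(\Phi_i)\le1$.

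Let $(\alpha_i,\beta_i)$ be the pair given by Proposition~\ref{prop:linear}, and put $\Psi_i=\Psi_{\alpha_i,\beta_i}$. The pairs with different indices have commuting images, and $\lambda(I_i)$ lies in the $K$-span of $\alpha_i(R_i)+\beta_i(R_i)$. Since $\lambda(N)\ne0$, we can choose $\gamma_i\in\{\alpha_i,\beta_i\}$ so that
$$
q=\gamma_1(p_1)\cdots\gamma_r(p_r)\ne0.
$$
The idempotent $q$ commutes with $\lambda(A)$ and with every $\gamma_i(R_i)$. On $M=qN$, the maps $\gamma_i$ define commuting unital actions of rings $R_i^\sharp$, where $R_i^\sharp$ is $R_i$ or its opposite. For $g\in E(R_i)$, the operator $\Psi_i(g)+\Psi_i(g)^{-1}$ acts on $M$ as $\gamma_i(g+g^{-1})$.

Put $Z=Z(R)$, and let $a_1,\ldots,a_k\in R$ be commuting elements that are algebraically independent over $Z$, with $k\ge1$. We encode them in commuting units. The matrix
$$
\begin{pmatrix}a_j&-1\\1&0\end{pmatrix}
=\begin{pmatrix}1&a_j-1\\0&1\end{pmatrix}
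\begin{pmatrix}1&0\\1&1\end{pmatrix}
\begin{pmatrix}1&-1\\0&1\end{pmatrix}
$$
and its inverse have sum $a_jI_2$. Identify $M_{2^k}(Z[a_1,\ldots,a_k])$ with the $k$th tensor power of $M_2(Z[a_1,\ldots,a_k])$ over $Z[a_1,\ldots,a_k]$, and let $m_j$ be this matrix placed in the $j$th factor. The $m_j$ commute, and $m_j+m_j^{-1}=a_jI$. They lie in $E(M_{2^k}(R))$ by \eqref{eq:transvection}.

By Lemma~\ref{lem:corners}(b), there is a $Z$-algebra isomorphism $\iota_i$ from $M_{2^k}(R)$ onto a corner of $R_i$. In $R_i$, put
$$
g_{ij}=\iota_i(m_j)+p_i-\iota_i(1)\in E(R_i)\quad\text{and}\quad b_{ij}=g_{ij}+g_{ij}^{-1}.
$$
Since $b_{ij}\iota_i(1)=\iota_i(a_jI)$, the commuting elements $b_{i1},\ldots,b_{ik}$ are algebraically independent over $Z$.

Regard $g_{ij}$ as an element of $G(p_i)$. Choose a representative $h_{ij}\in\Gamma(p_i)C$ of $\Phi(g_{ij})$, scaled so that $\lambda(h_{ij})=\Psi_i(g_{ij})$. The commutator of any two of the $h_{ij}$ is a scalar that acts trivially on $N$, so they commute. Hence the $rk$ elements $s_{ij}=h_{ij}+h_{ij}^{-1}$ of $S$ commute, and $s_{ij}$ acts on $M$ as $\gamma_i(b_{ij})$.

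Let $B\subseteq\End_K(M)$ be the $K$-algebra generated by the actions of the $R_i^\sharp$. Let $B'$ be a simple quotient of $B$, with center $F\supseteq K$. Each $R_i^\sharp$ is simple with center $Zp_i\cong Z$, and $\gamma_i$ maps this center into $F$. We obtain a unital homomorphism
$$
(F\otimes_{Z,\gamma_1}R_1^\sharp)\otimes_F\cdots\otimes_F(F\otimes_{Z,\gamma_r}R_r^\sharp)\longrightarrow B'.
$$
Its domain is a tensor product of central simple $F$-algebras. It is therefore simple, and the homomorphism is injective. The $b_{ij}$ are algebraically independent over $F$ in the domain. It follows that the $s_{ij}$ are algebraically independent over $K$, and $rk\le\tau_K(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both cases $\tau_K(S)$ is finite. By Proposition~\ref{prop:inequality}, the hypothesis of (a) forces $\Phi$ to be trivial, and that of (b) forces $\deg(\Phi)\le1$. Proposition~\ref{prop:linear} completes the proof.
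\end{proof}

\begin{remark}\label{rem:full}
Assume $\tau_K(S)<2\tau(R)$, and let $\Phi:R^\times\to S^\times$ be a homomorphism. Let $\Psi=\Psi_{\alpha,\beta}$ agree with $\Phi$ on $E(R)$, and put $\chi(g)=\Psi(g)^{-1}\Phi(g)$. Since $E(R)$ is normal, $\chi(g)$ centralizes $\Psi(E(R))$. By Proposition~\ref{prop:linear}, it centralizes $\alpha(R)$ and $\beta(R)$, and hence $\Psi(R^\times)$. So $\chi$ is a homomorphism. The homomorphisms $R^\times\to S^\times$ are thus exactly the products $\Psi_{\alpha,\beta}\,\chi$, where $\chi$ is a homomorphism from the abelian group $R^\times/E(R)$ to the units of $S$ that centralize $\alpha(R)$ and $\beta(R)$.
\end{remark}

\paragraph{Leavitt algebras.}
Corollary~\ref{cor:lpa} follows from Theorem~\ref{thm:main}(b), inequality \eqref{eq:positive} and Proposition~\ref{prop:koszul}. For tensor products we need the value of $\tau$. The reduction in the next proof is the usual proof of simplicity of Leavitt algebras.

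\begin{lemma}\label{lem:tensor}
A tensor product $T$ of $k\ge1$ Leavitt algebras over $K$ is purely infinite simple, with $Z(T)=K$ and $\tau(T)=k$.
\end{lemma}

\begin{proof}
Let $B$ be a $K$-algebra and $0\ne a\in L_K(1,n)\otimes B$. For large $N$ and every path $w$ of length $N$, the element $aw$ is a $B$-linear combination of real paths. Some $aw$ is nonzero, since $a=\sum_w(aw)w^*$. Let $\mu$ be a shortest path occurring in it, with coefficient $b\ne0$. Then $\mu^*aw=b+\sum_\nu b_\nu\nu$, where each $\nu$ has positive length. If $M\ge|\nu|$ for all these paths and $\eta=e_1^Me_2$, then $\eta^*\nu\eta=0$. Hence $\eta^*\mu^*aw\eta=b$. Induction on $k$ shows that $T$ is purely infinite simple.

The same argument shows that $T\otimes_KZ(T)$ is simple. Its center $Z(T)\otimes_KZ(T)$ is then a field, so $Z(T)=K$. The elements $e_1$ of the $k$ factors commute and are algebraically independent. Thus $\tau(T)\ge k$, and Proposition~\ref{prop:koszul} gives equality.
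\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tensor}]
By Lemma~\ref{lem:tensor} and Theorem~\ref{thm:main}, all homomorphisms $E(R)\to S^\times$ are trivial if $m<k$ and standard if $m<2k$.

In $L=L_K(1,n')$, put $p=1-e_1e_1^*$. Then $pL\cong L^{n'-1}$, and $(pL)^n\cong pL$ for every $n\ge2$. So $L_K(1,n)$ embeds in $pLp$. Taking tensor products gives an injective ring homomorphism $R\to S$ whenever $k\le m$, and hence an embedding $R^\times\to S^\times$.

If $2k\le m$, choose an injective ring homomorphism $\iota:R\otimes_KR\to S$, and put $\Phi(g)=1+\iota(g\otimes g-1)$. Take a frame with four terms and nonzero $a\in R_{12}$, $b\in R_{34}$. Then
$$
(\Phi(1+a)-1)(\Phi(1+b)-1)=\iota(a\otimes b+b\otimes a)\ne0.
$$
For a standard homomorphism this product is $\alpha(ab)+\beta(ba)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iso}]
The isomorphism and its inverse give nontrivial homomorphisms $E(R)\to S^\times/C'$ and $E(S)\to R^\times/C$. By Theorem~\ref{thm:main}(a), $\tau(R)=\tau(S)$. By \eqref{eq:positive} and Theorem~\ref{thm:main}(b), the homomorphisms are induced by pairs $(\alpha,\beta)$ and $(\alpha',\beta')$. Their composite is induced by the orthogonal pair
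$$
(\alpha'\alpha+\beta'\beta,\ \alpha'\beta+\beta'\alpha),
$$
which equals $(\mathrm{id},0)$ by uniqueness. Orthogonality gives $\alpha'\beta=\beta'\alpha=0$. Each of $\alpha'$ and $\beta'$ is zero or injective, since $S$ is simple. If $\alpha'\ne0$, then $\beta=0$ and $\alpha'\alpha=\mathrm{id}$, so $\alpha'$ and $\alpha$ are bijective. Otherwise $\beta'\ne0$. Then $\alpha=0$ and $\beta'\beta=\mathrm{id}$, so $\beta$ is bijective.

Now take $R=M_d(L_K(1,n))$ and $S=M_{d'}(L_{K'}(1,n'))$. An isomorphism between any of the groups in the statement restricts to their commutator subgroups. Since $R$ has an involution, it follows that $R\cong S$. Comparing centers gives $K\cong K'$. We have $(K_0(R),[1])\cong(\mathbb Z/(n-1),d)$ by \cite[Sec.~3.2]{AAS}, and likewise for $S$. So $n=n'$ and the greatest common divisors agree.

Conversely, if they agree, then $d'\equiv cd\pmod{n-1}$ for some $c\ge1$ prime to $n-1$. With $L=L_K(1,n)$, we obtain $M_{d'}(L)\cong M_d(M_c(L))\cong M_d(L)$ from \cite[Th.~4.14]{AAP}.
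\end{proof}

\paragraph{Brin--Thompson groups.}
A \emph{brick} in $X=(\{0,1\}^{\mathbb N})^k$ is a set obtained by prescribing a finite prefix in each coordinate. The group $kV$ consists of the homeomorphisms of $X$ that carry the bricks of one finite partition onto those of another by replacing prefixes. It is a nonabelian simple group \cite{Brin}, and $1V$ is Thompson's group $V$. The subgroup $G_U$ of elements supported in a brick $U$ is isomorphic to $kV$.

Let $t$ act on the first coordinate by the replacements $0\mapsto01$, $10\mapsto00$ and $11\mapsto1$. Its positive powers carry the brick with first prefix $00$ into the brick with first prefix $01$. By Lemma~\ref{lem:detector}(a), $t$ is a detector of $kV$.

\begin{proof}[Proof of Theorem~\ref{thm:brin}]
By simplicity we may regard $kV$ as a subgroup of $S^\times$, and we may assume $\tau_K(S)<\infty$. For a brick $U$, let $I_U$ be the span of the elements $g-1$ with $g\in G_U$. Then $I_U^2=I_U$. By Proposition~\ref{prop:independent}, there is a largest $r\ge1$ such that $I_{U_1}\cdots I_{U_r}\ne0$ for some disjoint bricks $U_1,\ldots,U_r$. Choose $z\in I_{U_2}\cdots I_{U_r}$ with $I_{U_1}z\ne0$, taking $z=1$ if $r=1$.

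The element $z$ commutes with $G_{U_1}$. Hence $\{g\in G_{U_1}:gz=z\}$ is a proper normal subgroup of $G_{U_1}$, and is trivial. For bricks $U,U'\subseteq U_1$, this fact and the maximality of $r$ give
$$
I_Uz\ne0,\qquad\text{and}\qquad I_UI_{U'}z=0\quad\text{if }U\cap U'=\varnothing.
$$

Identify $U_1$ with $X$. Let $V_j\le G_{U_1}$ be the copy of $V$ acting on the $j$th coordinate, and let $a_j\in V_j$ change the first digit. Let $W_0$ and $W_1$ be the bricks in which all first digits are $0$ and $1$, respectively. For $J\subseteq\{1,\ldots,k\}$, put $a_J=\prod_{j\in J}a_j$. If $x\in I_{W_1}$ and $y\in I_{W_0}$, then
$$
xa_Jyz\in I_{W_1}I_{a_JW_0}\,z\,a_J.
$$
This vanishes unless $J=\{1,\ldots,k\}$. With $a=a_1\cdots a_k$, we therefore have
$$
x(a_1-1)\cdots(a_k-1)yz=x(aya^{-1})za.
$$
The elements on the right span $I_{W_1}^2za=I_{W_1}za\ne0$. So $(a_1-1)\cdots(a_k-1)\ne0$. Proposition~\ref{prop:independent}, applied to the commuting groups $V_1,\ldots,V_k$, gives $k\le\tau_K(S)$.

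The last assertion follows from Lemma~\ref{lem:tensor}, Corollary~\ref{cor:tensor}(a), and the embedding of $kV$ in the unit group of $L_K(1,2)^{\otimes k}$.
\end{proof}

\section*{Declaration of AI Use}
This manuscript, including its proofs, was produced by an AI system.

\end{document}
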